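\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}\newtheorem{definition}{Definition}

\title{Online Interval Selection with Binary Predictions:\\
A Short Proof of Optimal Consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit online selection of intervals weighted by length, where
acceptances are revocable and each request carries a bit predicting whether
it is optimal. Han (2026) proved that $\varphi^2=(3+\sqrt5)/2$ is the least
consistency of any finitely robust algorithm, deterministic or randomized
with almost-sure guarantees, and that his algorithm Shaped-BANK attains it.
We give a short, self-contained proof of this theorem for the same
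algorithm. Each held interval is assigned two numbers, its left and right
overhangs, which obey four elementary rules. Consistency then follows from
one induction over arrivals, without replacement trees, tracing of sources,
or conditions on future requests. The same rules give finite robustness in
a paragraph and, in an appendix, the exact robustness $\varphi^5$.
\end{abstract}

\section{Introduction}\label{sec:intro}
A robust algorithm must sometimes turn down a request that is predicted to
be optimal, because taking it would displace something much longer. If the
predictions are right, the intervals it finally holds must pay for all
these refusals. How much lost length can accumulate around one held
interval?

\citet{han2026} settled the question: the optimal consistency under finite
robustness is $d=\varphi^2$, where $\varphi$ is the golden ratio. The lower
bound is short. The difficulty lies in showing that his algorithm,
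Shaped-BANK, is $d$-consistent. We prove the whole theorem, replacing that
analysis by one lemma and one induction.

\paragraph{Where is the difficulty?}
Shaped-BANK records lost length in ledgers, which pass from revoked
intervals to their replacements. Only the part of a ledger located outside
its holder is hard to bound. This part may be inherited, or it may come
from a later request that crosses an endpoint of the holder. Bounding the
two contributions separately loses the constant. \citet[Appendix~D.1]{han2026}
couples them through directional cuts, which are inequalities quantified
over the positive requests still to arrive. He proves six assertions
together by induction on birth order, each covering a birth or an entire
lifetime. The hardest step traces a source down the replacement tree. It
has three cases, with subcases, and relies on separate estimates for
subtree length, contraction along paths and displacement.

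\paragraph{Counting the gap in advance.}
We measure the ledger mass to the left of a point together with the empty
gap that immediately precedes the point. A crossing request can only fill a
gap that has already been counted. Hence the resulting \emph{overhang} of a
holder never grows once it is nonzero. The same quantity is subadditive
under replacement, so every acceptance, including the one that required
tracing, is handled by a sum over the current conflicts. Each step of the
induction looks only at the present state and the arriving request.

\subsection{Related work}
Without predictions the optimal deterministic ratio is $\varphi^3$
\citep{garay1997,tomkins1995}. Consistency and robustness are the usual
criteria for algorithms with predictions \citep{lykouris2018,purohit2018}.
\citet{karavasilis2025} introduced the present model and gave finitely
robust algorithms with consistency approaching $3$. Charging optimal
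requests to holders, and transferring the charges on replacement, is a
standard device; see \citet{borodin2023}.

The proof of \citet{han2026} is the only earlier proof of
Theorem~\ref{thm:main} that we know, and we take several things from it.
The theorem, the algorithm and both adversarial inputs below are his. So
are the idea of locating ledger mass on the line, the fee
estimate~\eqref{eq:fee} and the bound $\max\{\alpha v,\alpha^2b\}$ on
exterior mass. His directional cuts, which also add a distance to a mass,
are the ancestor of our loads. What is new is the definition of overhangs,
their rules (Lemma~\ref{lem:rules}), and the inductions built on them. No
result of the cited papers is used without proof.

\section{Model and Main Guarantee}\label{sec:model}
An input is a nonempty finite sequence of requests. A request is an
interval $I=[s(I),f(I))$ of length $w(I)>0$, labelled \emph{positive} or
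\emph{negative}. Two requests \emph{conflict} if they intersect, and a set
without conflicts is \emph{feasible}. We write $w(F)$ for the total length
of a set $F$ of requests.

An online algorithm holds a feasible set at all times. It must accept or
reject each request on arrival, without knowing whether more will come. It
may revoke held requests, and anything rejected or revoked is lost for
good. Let $\mathrm{ALG}$ be the length held at the end and $\mathrm{OPT}$
the largest length of a feasible set. The labels are \emph{perfect} if the
set $P$ of positive requests is feasible and $w(P)=\mathrm{OPT}$.

\begin{definition}[Almost-sure robustness and consistency]
For a possibly randomized algorithm $A$, let $R_{\rm as}(A)$ be the infimum
of all $R$ such that, on every fixed input,
$\mathrm{OPT}\le R\cdot\mathrm{ALG}$ with probability one. Define
$C_{\rm as}(A)$ in the same way over perfectly labelled inputs. For
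deterministic $A$ we write $R(A)$ and $C(A)$.
\end{definition}

Throughout, $\varphi=(1+\sqrt5)/2$ and
\[
 \alpha=1/\varphi=\varphi-1,\qquad d=\varphi^2=\varphi+1,\qquad
 M=\varphi^3=2\varphi+1 .
\]
We often use $1-\alpha^2=\alpha$.

\begin{theorem}[Optimal consistency; Theorem~1 of \citealp{han2026}]
\label{thm:main}
Over all deterministic and randomized algorithms,
\[
 \min_{A:\,R_{\rm as}(A)<\infty}C_{\rm as}(A)=d .
\]
The minimum is attained by Shaped-BANK, which is deterministic and
therefore meets both guarantees on every execution.
\end{theorem}

This follows from the lower bound (Theorem~\ref{thm:lower}), the
consistency bound (Theorem~\ref{thm:consistency}) and finite robustness
(Theorem~\ref{thm:finite}).

\section{The Universal Lower Bound}\label{sec:lower}
We apply Han's construction directly to randomized algorithms.

\begin{theorem}\label{thm:lower}
If $R_{\rm as}(A)<\infty$, then $C_{\rm as}(A)\ge d$.
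\end{theorem}
\begin{proof}
Take finite $R>R_{\rm as}(A)$ and $C>C_{\rm as}(A)$, and let
$0<\delta<\alpha/2$. The input starts with the negative request $J=[0,1)$.
Next come finitely many positive tiles, each shorter than $1/R$, that
partition $[\delta,1-\delta)$. The last two requests are the positives
$L=[\delta-\alpha,\delta)$ and $K=[1-\delta,2-\delta)$, in this order.

The positives are disjoint and each conflicts with $J$. Their total length
is $\varphi-2\delta>1$ after $L$ and $d-2\delta$ after $K$, so the labels
are perfect at both moments. The run of $A$ on a prefix is the beginning of
its run on the whole input, and there are finitely many prefixes. Hence
almost every run has ratio at most $R$ after each arrival and at most $C$
after each of the last two. Fix such a run.

It accepts $J$. While it holds $J$ it holds nothing else, so dropping $J$
at a tile would leave less than $1/R$ against $\mathrm{OPT}\ge1$. Thus all
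tiles are lost. If $L$ is held after its arrival, then
$C\ge(\varphi-2\delta)/\alpha=d-2\varphi\delta$. Otherwise the run ends
with at most one of the unit requests $J,K$, and $C\ge d-2\delta$. Let
$\delta\to0$.
\end{proof}

\section{The BANK Mechanism and Its Overhangs}\label{sec:algorithm}
\subsection{Han's algorithm}
Every held request $X$ has length $v_X=w(X)$, a \emph{ledger} $b_X\ge0$ and
a \emph{cost}
\begin{equation}\label{eq:cost}
 \tau_X=\begin{cases}
 Mv_X,&X\text{ positive},\\
 \min\bigl\{2\varphi v_X,\ \max\{dv_X,\ \varphi v_X+\alpha b_X\}\bigr\},
      &X\text{ negative}.
 \end{cases}
\end{equation}
Note that always $\tau_X\ge dv_X$. We drop the subscript when only one
holder is under discussion.

When $I$ arrives, write $w=w(I)$, let $D$ be the set of held requests that
conflict with $I$, and put $W=\sum_{X\in D}v_X$ and $B=\sum_{X\in D}b_X$.
Shaped-BANK applies the first rule that fits.
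\begin{enumerate}
\item \emph{Ordinary acceptance.} Accept $I$ if $w\ge\sum_{X\in D}\tau_X$.
This covers $D=\varnothing$.
\item \emph{Special acceptance.} Accept $I$ if it is positive, every member
of $D$ is negative, $w\ge\alpha W$ and $w\ge\alpha B$.
\item \emph{Rejection.} Reject $I$. If it is positive, simultaneously add
to the ledger of each $X\in D$ the fee
\[
 g_X=\begin{cases}
 w\,b_X/B,&\text{if all of $D$ is negative and }w\ge\alpha W,\\
 w\,v_X/W,&\text{otherwise}.
 \end{cases}
\]
\end{enumerate}
An accepted $I$ revokes $D$ and starts with ledger $B+w$ if it is positive,
and $B$ if it is negative. The fees of a rejected positive sum to $w$. If
all of $D$ is negative, the first formula is used only when $w<\alpha B$
and the second only when $w<\alpha W$. In that case, with $b_X$ taken before
the fee,
\begin{equation}\label{eq:fee}
 g_X\le\alpha\max\{v_X,b_X\}.
\end{equation}

\subsection{Owned sets and overhangs}
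The following objects belong to the analysis only. Fix an input and a
feasible set of its requests, which we call \emph{marked}. At any moment
let $U\subset\mathbb R$ be the union of the marked requests that have
arrived. We keep $U$ partitioned into sets $S_X$, one \emph{owned} by each
holder $X$:
\begin{itemize}
\item An accepted $I$ owns $\bigcup_{X\in D}S_X$, together with $I$ itself
if $I$ is marked.
\item A rejected marked $I$ is cut into \emph{pieces}, one for each
$X\in D$, and each $X$ adds its piece to $S_X$. A piece is a possibly empty
finite union of intervals. Each application will say how to cut.
\end{itemize}

For a point $z$, let $m_X(z)=|S_X\cap(-\infty,z)|$, where $|\cdot|$ denotes
length. Let the \emph{gap} $\gamma(z)\in[0,\infty]$ be the length of the
longest open interval that ends at $z$ and misses $U$. Define the
\emph{load} and the \emph{left overhang} of $X$ by
\[
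 \Lambda_X(z)=\begin{cases}
 m_X(z)+\gamma(z),&m_X(z)>0,\\
 0,&m_X(z)=0,
 \end{cases}
 \qquad\qquad
 \lambda_X=\sup_{z\le s(X)}\Lambda_X(z).
\]
The \emph{right overhang} $\rho_X$ is the mirror image. Every statement
about the left side also holds, reflected, on the right.

\begin{lemma}[Overhang rules]\label{lem:rules}
However the pieces are cut, the following hold.
\begin{enumerate}
\item[(a)] $|S_X|\le v_X+\lambda_X+\rho_X$.
\item[(b)] $\Lambda_X(z)\le\Lambda_X(y)+z-y$ for $y\le z$. In particular,
$\Lambda_X(z)\le v_X+\lambda_X$ for $z<f(X)$.
\item[(c)] If $I$ is accepted and $z\le s(I)$, then $z<f(X)$ for all
$X\in D$, and
\[
 \Lambda_I(z)\le\sum_{X\in D}\Lambda_X(z),
\]
where the right side is evaluated just before the arrival.
\item[(d)] While $X$ is held, $\lambda_X$ can increase only from zero, and
only when $X$ receives a piece. Its new value is then the length of the
part of that piece to the left of $X$.
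\end{enumerate}
\end{lemma}
\begin{proof}
(a) The parts of $S_X$ to the left of, inside, and to the right of $X$ have
lengths at most $\lambda_X$, $v_X$ and $\rho_X$.

(b) We may assume $m_X(z)>0$. Put $c=z-\gamma(z)$. Since $S_X\subseteq U$,
we have $\Lambda_X(z)=m_X(c)+z-c$. If $c\ge y$, this is at most
$m_X(y)+z-y$. If $c<y$, then $m_X(y)=m_X(z)$ and $\gamma(y)=y-c$, so
equality holds. For the second claim, use $y=s(X)$ when $z>s(X)$.

(c) Each $X\in D$ meets $I$, so $f(X)>s(I)$. The arrival leaves $U$
unchanged to the left of $z$, so $\gamma(z)$ is unchanged and
$m_I(z)=\sum_{X\in D}m_X(z)$. If this sum is positive, at least one of the
loads $\Lambda_X(z)$ includes $\gamma(z)$.

(d) Put $x=s(X)$. Gaps never lengthen, so $\lambda_X$ can increase only if
$X$ gains length to the left of $x$. It then receives a piece of a marked
request $T$ with $s:=s(T)<x<f(T)$. Marked requests are disjoint, so $T$
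misses the old $U$. Loads at $z\le s$ do not change. For $s<z\le x$, the
gap falls from at least $z-s$ to zero, while $m_X(z)$ rises by at most
$z-s$. If $\lambda_X$ was positive, then $X$ already owned positive length
to the left of $x$, hence to the left of $s$. So the gap was being counted
at each such $z$, and no load increases. If $\lambda_X$ was zero, the new
load at each such $z$ is the length of the part of the piece to the left
of $z$, which is largest at $z=x$.
\end{proof}

\section{Why Overhangs Give Optimal Consistency}\label{sec:consistency}
\begin{theorem}[Consistency]\label{thm:consistency}
If $P$ is feasible, every request held by Shaped-BANK satisfies $b\le dv$
at all times, and $w(P)\le d\cdot\mathrm{ALG}$.
\end{theorem}
\begin{proof}
Mark $P$, and cut each rejected positive into pieces of lengths $g_X$, in
any order. Then $|S_X|=b_X$ throughout. The final ledgers therefore sum to
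$w(P)$, and it suffices to prove $b\le dv$. Put
$r=\max\{\alpha v,\alpha^2b\}$. We show by induction over arrivals that
\begin{align}
 b,\ \lambda,\ \rho&\le dv
 &&\text{for every positive holder},\tag{P}\label{eq:P}\\
 \min\{\lambda,\rho\}\le\alpha v,\quad\max\{\lambda,\rho\}&\le r
 &&\text{for every negative holder}.\tag{N}\label{eq:N}
\end{align}

\emph{Consequences of the invariant.}
For a negative holder, rule~(a) gives $b\le v+\alpha v+r=\varphi v+r$. Thus
either $b\le(\varphi+\alpha)v$ or $(1-\alpha^2)b\le\varphi v$. In both
cases $b\le dv$, and so $r\le v$. The negative cost in~\eqref{eq:cost} can
be written as $\alpha\tau=\min\{2v,v+r\}$, so $\alpha\tau=v+r$. It follows
that every holder $X$ satisfies
\begin{equation}\label{eq:paid}
 b_X\le dv_X\qquad\text{and}\qquad
 \Lambda_X(z)\le\alpha\tau_X\quad\text{for all }z<f(X).
\end{equation}
For negative $X$ the load bound is rule~(b). For positive $X$ we have
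$\alpha\tau=dv$. Its load is at most $\lambda$ when $z\le s(X)$, and at most
$b$ when $s(X)<z<f(X)$, because $X\subseteq U$ makes the gap zero there.

Now let $I$ arrive. By rule~(d), a surviving holder that receives no piece
keeps its invariant. It remains to check one case for each rule of the
algorithm.

\emph{Ordinary acceptance.}
By rule~(c) and~\eqref{eq:paid}, both overhangs of $I$ are at most
$\alpha\sum_{X\in D}\tau_X\le\alpha w$. Also
$B\le dW\le\sum_{X\in D}\tau_X\le w$, so $b_I\le2w\le dw$. This
gives~\eqref{eq:P} or~\eqref{eq:N}, whichever is required.

\emph{Special acceptance.}
Here $b_I=B+w\le\varphi w+w=dw$. Fix $z\le s(I)$. The members of $D$ are
negative, disjoint and end after $z$, so at most one of them starts before
$z$. By rule~(b) its load at $z$ is at most $v_X+r_X$, and
$r_X\le\max\{\alpha W,\alpha^2B\}\le w$. Every other member has load at
most $\lambda_X\le r_X\le v_X$. By rule~(c),
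\[
 \lambda_I\le W+w\le\varphi w+w=dw .
\]
The same holds for $\rho_I$, which proves~\eqref{eq:P}.

\emph{Rejection of a positive.}
Since $P$ is feasible, all of $D$ is negative. Consider one member, with
fee $g$ and with $b,\lambda,\rho$ taken before the fee. Its $r$ does not
decrease. By rule~(d), an overhang that grows goes from zero to at most
$g$. So~\eqref{eq:N} persists if $g\le\alpha v$, or if both overhangs are
nonzero. Otherwise $\alpha v<g\le\alpha b$ by~\eqref{eq:fee}, and by
symmetry we may assume $\lambda=0$. Rule~(a) then gives
\[
 v<b\le v+\rho .
\]
Hence $\rho>0$, so $\rho$ does not grow. Moreover
$\rho\le r\le\max\{\alpha v,\alpha^2(v+\rho)\}$, which forces
$\rho\le\alpha v$. The new left overhang is at most $g$, and $g\le\alpha b$
is equivalent to $g\le\alpha^2(b+g)$. Since $b+g$ is the new ledger,
\eqref{eq:N} holds again.
\end{proof}

\section{Finite Robustness}\label{sec:robustness}
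\begin{theorem}[Finite robustness]\label{thm:finite}
For arbitrary labels, Shaped-BANK satisfies
$\mathrm{OPT}\le19\,\mathrm{ALG}$.
\end{theorem}
\begin{proof}
Mark an optimal set. A rejected request has $w<\sum_{X\in D}\tau_X$, so we
can cut it into pieces of lengths at most $\tau_X$. We claim that both
overhangs are always at most $4v$ for a negative holder and at most $9v$ for
a positive one. Receiving a piece preserves this by rule~(d), since
$2\varphi<4$ and $M<9$. At an acceptance, rules~(b) and~(c) give
$\lambda_I\le\sum_{X\in D}(v_X+\lambda_X)$, and likewise for $\rho_I$. If
the acceptance is ordinary, the sum is at most $10W\le10w/d<4w$. If it is
special, then $I$ is positive, $D$ is negative, and the sum is at most
$5W\le5\varphi w<9w$. This proves the claim. At the end, rule~(a) gives
$\mathrm{OPT}=\sum_X|S_X|\le19\sum_Xv_X$.
\end{proof}

The proof of Theorem~\ref{thm:main} is complete.

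\section{Discussion}\label{sec:discussion}
Inequality~\eqref{eq:paid} explains the shape of the cost~\eqref{eq:cost}:
it is $\varphi$ times the bound on the load that a holder can pass to its
replacement. The proof of Theorem~\ref{thm:consistency} uses only two
properties of the negative cost, namely $\tau\ge dv$ and
$\alpha\tau\ge v+r$, and only when $b\le dv$. It therefore also covers the
other costs admitted by \citet[Theorem~5]{han2026}, including the constant
cost $Mv$.

Theorem~\ref{thm:main} asks only for finite robustness, but overhangs also
yield Han's exact value $\varphi^5$ (Appendix~\ref{app:exact}). We have not
revisited his tradeoff family or his lower bounds for a given robustness
budget. The least robustness compatible with consistency $d$, which he
places in $[4\varphi+3,\varphi^5]$, remains undetermined.

\appendix
\section*{Technical Appendix}
\section{Exact robustness from the same rules}\label{app:exact}
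This appendix is not needed for Theorem~\ref{thm:main}. Han obtains the
upper bound below from joint cuts over ancestry antichains, in nine cases.
We obtain it by sharpening the proof of Theorem~\ref{thm:finite}.

\begin{theorem}[Exact robustness; Theorem~6 of \citealp{han2026}]
The robustness of Shaped-BANK is $\varphi^5=1+\varphi+2M$.
\end{theorem}
\begin{proof}
Mark an optimal set. Cut each rejected marked request $T$ so that the piece
of each conflict $X$ contains $T\cap X$ and has length at most $\tau_X$.
This is possible because the sets $T\cap X$ are disjoint,
$|T\cap X|\le\tau_X$, and the costs sum to more than $w(T)$. We prove by
induction that, immediately after $I$ is accepted,
\begin{align}
 &\lambda_I,\ \rho_I\le\varphi w
 &&\text{if the acceptance is ordinary},\tag{O}\label{eq:O}\\
 &\lambda_I\le Mw+\ell,\quad\rho_I\le Mw+\ell'
 &&\text{if it is special}.\tag{S}\label{eq:S}
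\end{align}
Here $\ell,\ell'\ge0$ are the lengths by which $\bigcup D$ protrudes to the
left and right of $I$, so $\ell+\ell'\le W\le\varphi w$.

\emph{Consequences.}
The cost of a holder never decreases. By rule~(d), a holder that
satisfied~\eqref{eq:O} has both overhangs at most its current cost $\tau$
for as long as it is held. A holder that satisfied~\eqref{eq:S} has cost
$Mv$ and so continues to satisfy~\eqref{eq:S}. Since $dv\le\tau\le Mv$ and
$1+\varphi+M=\varphi M$, both kinds obey
\begin{equation}\label{eq:exact}
 v+\max\{\lambda,\rho\}\le\varphi\tau,\qquad
 v+\lambda+\rho\le(1+\varphi+2M)v .
\end{equation}
By rule~(a), the second inequality gives
$\mathrm{OPT}\le\varphi^5\mathrm{ALG}$.

\emph{Ordinary acceptance.}
Rules~(b) and~(c) and the first inequality in~\eqref{eq:exact} bound both
overhangs by $\varphi\sum_{X\in D}\tau_X\le\varphi w$.

\emph{Special acceptance.}
By rule~(b) and symmetry, it suffices to show $\Lambda_I(z)\le Mw$ for each
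$z\le s(I)-\ell$. Every $X\in D$ has $z\le s(X)$ and, being negative, was
accepted ordinarily. Call $X$ \emph{heavy} if
$\Lambda_X(z)>\sqrt5\,v_X$, and note that $\sqrt5=2\varphi-1>\varphi$.

At most one member of $D$ is heavy. Indeed, by~\eqref{eq:O} the left
overhang of a heavy $X$ has grown since its acceptance. By rule~(d) it grew
from zero, through a piece of a marked request $T$ crossing $s(X)$, and has
not grown since. No other marked request crosses $s(X)$, so all the length
that $X$ owns to its left lies in $T$. As $m_X(z)>0$, we get $z\in T$. If
$T$ contained $X$, so would the piece, and its part to the left of $X$
would have length at most $(2\varphi-1)v_X$, contradicting heaviness. Thus
the unique marked request containing $z$ ends strictly inside $X$, and this
determines $X$.

A heavy member, if there is one, has load at most
\[
 \tau=\sqrt5\,v+\min\bigl\{v,\ \max\{\alpha^2v,\ \alpha(b-v)\}\bigr\}
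 \le\sqrt5\,v+\alpha w .
\]
The inequality is clear if $v\le\alpha w$. Otherwise $v,b\le\varphi w$ give
$\alpha^2v\le\alpha w$ and $b-v\le(\varphi-\alpha)w=w$. Rule~(c) now yields
\[
 \Lambda_I(z)\le\sqrt5\,W+\alpha w\le(\sqrt5\,\varphi+\alpha)w=Mw .
\]

\emph{A matching input.}
We use Han's five requests. For $0<\epsilon<1/10$, present in order
\begin{gather*}
 J_1=[1-\epsilon,\,d-\epsilon),\qquad
 J_2=[\epsilon,\,d-2\epsilon),\qquad
 J_3=[d-2\epsilon,\,d+M-3\epsilon),\\
 J_4=[0,1),\qquad
 J_5=[2\epsilon-M,\,\epsilon),
\end{gather*}
with only $J_4$ positive. Request $J_1$ is accepted, with length $\varphi$,
ledger zero and cost $M$. Both $J_2$ and $J_3$ meet it and are shorter than
$M$, so they are rejected. Then $J_4$ replaces $J_1$ by special acceptance
and has cost $M$, so $J_5$ is rejected. Thus $\mathrm{ALG}=1$, while the
disjoint requests $J_5,J_2,J_3$ have total length
$2M+d-5\epsilon=\varphi^5-5\epsilon$. Let $\epsilon\to0$.
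\end{proof}

\end{document}
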